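# The deformed Ruijsenaars–Schneider system in discrete time and Bethe equations of types D and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the equations of motion of the deformed Ruijsenaars–Schneider system in discrete time are a form of the nested Bethe equations for the $so(2r)$ spin chain, and also for the $sp(2r)$ spin chain. The rank $r$ is the number of time steps. The result holds in the elliptic, trigonometric and rational cases and extends to a non-autonomous version of the system. It yields a correspondence between solutions of the Bethe equations of types D and C. We also obtain a Lax pair for the discrete dynamics.

**Contents.** 1. Introduction. 2. The equations of motion and Casorati determinants. 3. From trajectories to Bethe equations. 4. From Bethe equations to trajectories. 5. The Lax representation. 6. Concluding remarks. Appendix A: The Pfaffian solution.

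## 1. Introduction

Classical many-body systems in discrete time are closely related to the Bethe ansatz. Let $x_j^n$ be the position of the $j$th particle at time $n$, and put $s_n(x)=\prod_j\sigma(x-x_j^n)$, where $\sigma$ is the Weierstrass function. The discrete Ruijsenaars–Schneider (RS) system of Nijhoff, Ragnisco and Kuznetsov [1] is

$$
s_{n+1}(x-\eta)s_n(x+\eta)s_{n-1}(x)+s_{n+1}(x)s_n(x-\eta)s_{n-1}(x+\eta)=0,\qquad x=x_i^n. \tag{1.1}
$$

These are also the nested Bethe equations of type A, with $n$ labelling the level of nesting [1, 2].

Krichever and Zabrodin [3] introduced a deformation of the RS system, which describes RS particles bound in pairs. Its integrals of motion were found in [4] and a Manakov triple in [5]. Zabrodin [6] constructed its time discretization, which is the case $\mu_n=\mu$ of the equations

$$
\begin{aligned}
&\mu_{n+1}\,s_{n+1}(x+\eta)s_n(x-\eta)s_{n-1}(x)+\mu_n\,s_{n+1}(x)s_n(x+\eta)s_{n-1}(x-\eta)\\
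&\quad=\mu_{n+1}^{-1}s_{n+1}(x-\eta)s_n(x+\eta)s_{n-1}(x)+\mu_n^{-1}s_{n+1}(x)s_n(x-\eta)s_{n-1}(x+\eta),\qquad x=x_i^n .
\end{aligned}\tag{1.2}
$$

A four-term relation of this shape also occurs in the characterization of Prym varieties [7]. Two questions were left open in [6]. One is whether (1.2) are the Bethe equations of some quantum integrable system. The other is whether they have a commutation representation.

In this paper we answer both questions affirmatively. We allow the parameter $\mu_n$ to depend on the step. In the trigonometric and rational cases the number of particles $N_n$ may depend on $n$ too.

Our main result, Theorem 3.2, concerns trajectories on the time interval $0\le n\le r$. An explicit recursion turns a trajectory in general position into a solution of the Bethe equations of the $so(2r)$ chain with twist $\mu_1^{\pm1},\dots,\mu_r^{\pm1}$. Conversely, every solution of these Bethe equations that satisfies explicit non-degeneracy conditions comes from exactly one trajectory. The same recursion with different initial values does the same for the $sp(2r)$ chain. The $N$-particle system of [6] corresponds to equal twists and to the zero weight sector of a chain with $2N$ sites. In Section 5 we give a $2N\times2N$ Lax pair.

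The closest earlier work is on the Q-system of type D, due to Ferrando, Frassek and Kazakov [8], Ekhammar, Shu and Volin [9], and Ekhammar and Volin [10]. They introduced $2^r$ spinor Q-functions and the bilinear relations between them, and expressed the remaining Q-functions by Pfaffians and Casorati determinants. We use these algebraic formulas. We also use the link between Bethe equations and first order difference equations, as developed by Mukhin and Varchenko [11]. Casorati determinants for type C appear in [12]. What we add is that the $r+1$ functions along one path obey the closed system (1.2), and that this system alone produces all the analytic properties encoded in the Bethe equations, for both types. The proof covers elliptic functions and equal twists, and it needs no genericity assumption on Weyl-reflected Q-functions.

Section 2 contains two lemmas on difference equations. In Section 3 we state the main theorem and prove its direct part. The converse is proved in Section 4. Section 5 gives the Lax pair and Section 6 some concluding remarks. Appendix A contains the Pfaffian identities that we need.

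## 2. The equations of motion and Casorati determinants

### 2.1 Notation

Below $\sigma(x)$ is the Weierstrass function, $\sin x$, or $x$. Its set of zeros is denoted by $\Gamma$. We assume $k\eta\notin\Gamma$ for all integers $k\ne0$. We write

$$
f^{[k]}(x)=f(x+k\eta),\qquad W_h(f,g)(x)=f(x)g(x+h)-f(x+h)g(x),\qquad W=W_\eta ,
$$

and $\operatorname{Cas}(f_1,\dots,f_k)=\det\big(f_a^{[j-1]}\big)_{j,a=1}^k$. The sign $\doteq$ means equality up to a nonzero constant factor. An entire function is *$h$-simple* if its zeros are simple and no two of them differ by $h$.

A *$\sigma$-polynomial* of degree $N$ is a function $c\,e^{\alpha x}\prod_{j=1}^N\sigma(x-x_j)$ with $c\ne0$. A *$\sigma$-quotient* is a ratio of two $\sigma$-polynomials, and its degree is the difference of their degrees. Two nonzero functions are *similar*, $f\sim g$, if $f/g$ is elliptic, rational in $e^{2ix}$, or rational in $x$, in the three cases respectively. A $\sigma$-quotient is *$h$-resonant* if it is similar to $e^{2\pi i lx/h}$ for some $l\in\mathbb Z$. We use the following elementary facts.

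- A function similar to a $\sigma$-quotient is a $\sigma$-quotient. An entire $\sigma$-quotient is a $\sigma$-polynomial.
- If $f,g$ are $\sigma$-quotients, of equal degree in the elliptic case, then $(f/g)^{[k]}\sim f/g$. Hence $W(f,g)$ is either zero or similar to $fg^{[1]}$.
- Let $h=\eta$ or $2\eta$. An $h$-periodic meromorphic function with finitely many poles modulo $\Gamma$ is entire. So an $h$-periodic $\sigma$-quotient has no zeros or poles and is $h$-resonant.

Put $\tau_n(x)=(\mu_1\cdots\mu_n)^{x/\eta}s_n(x)$. Then (1.2) becomes

$$
\tau_n^{[-1]}\,W(\tau_{n-1},\tau_{n+1})+\tau_n^{[1]}\,W(\tau_{n-1},\tau_{n+1})^{[-1]}=0\quad\text{at the zeros of }\tau_n. \tag{2.1}
$$

A common exponential factor of all the $\tau_n$ drops out of (2.1).

A *trajectory* is a sequence of $\sigma$-polynomials $\tau_0,\dots,\tau_r$, of equal degree in the elliptic case, satisfying (2.1) for $1\le n\le r-1$. It is *regular* if every $\tau_n$ is $\eta$-simple and consecutive functions have no common zeros.

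A sequence $\tau_0,\dots,\tau_r$ is *non-resonant* if, with $\chi_a=\tau_a/\tau_{a-1}$, no product $\chi_a\chi_b$ with $a\le b$ is $\eta$-resonant. Then no $\chi_a$ is $2\eta$-resonant. In the rational case non-resonance means $\mu_a\mu_b\neq1$. In the elliptic case it holds whenever

$$
\sum_j\big(x_j^a-x_j^{a-1}+x_j^b-x_j^{b-1}\big)\notin\Gamma\qquad\text{for all } a\le b .
$$

Equal values of the $\mu_a$ are allowed.

For a fixed function $\tau$, put $\nabla f=\tau^{[-1]}f^{[1]}-\tau^{[1]}f^{[-1]}$. Then

$$
\tau^{[-1]}W(f,g)+\tau^{[1]}W(f,g)^{[-1]}=f\,\nabla g-g\,\nabla f. \tag{2.2}
$$

Suppose a number $v(x)$ is given at each zero $x$ of $\tau$. We call an entire function $f$ *admissible* if $\nabla f(x)=v(x)f(x)$ at all these zeros. For two admissible functions, (2.2) vanishes at the zeros of $\tau$. On a regular trajectory, (2.1) says that $\tau_{n-1}$ and $\tau_{n+1}$ are admissible for $\tau_n$ with the same $v$. The numbers $v(x_i^n)/\tau_n'(x_i^n)$ are the velocities in the self-dual equations of [6].

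### 2.2 A difference equation of first order

**Lemma 2.1.** *Let $h=\eta$ or $2\eta$.*

*(a) Let $A\not\equiv0$ and $F$ be entire. If $W_h(A,B)=F$ has an entire solution $B$, then*

$$
A(x-h)F(x)+A(x+h)F(x-h)=0\quad\text{at the zeros of }A. \tag{2.3}
$$

*If $A$ is $h$-simple, the converse holds.*

*(b) Let $G$ be a $\sigma$-quotient that is not $h$-resonant, of degree zero in the elliptic case. Let $u$ be meromorphic, with finitely many poles modulo $\Gamma$, and let $u(x+h)-u(x)=G(x)$. Then $u+p\sim G$ for some entire $h$-periodic function $p$.*

*Proof.* (a) At a zero $x$ of $A$ we have $F(x)=-A(x+h)B(x)$ and $F(x-h)=A(x-h)B(x)$. This gives (2.3).

Conversely, put $G(x)=F(x)/\big(A(x)A(x+h)\big)$. It has at most simple poles at the zeros $x_i$ of $A$ and at the points $x_i-h$. By (2.3) the residues at $x_i$ and $x_i-h$ are opposite. By the Mittag-Leffler theorem there is a function $u_0$ whose only singularities are simple poles at the $x_i$, with residues $-\operatorname{res}_{x_i}G$. Then $G(x)-u_0(x+h)+u_0(x)$ is entire. By Guichard's theorem [13], every entire function equals $u_1(x+h)-u_1(x)$ for some entire $u_1$. Take $B=A(u_0+u_1)$.

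(b) For $\omega\in\Gamma$ we have $G(x+\omega)=\beta_\omega G(x)$ with a constant $\beta_\omega$. The function $u(x+\omega)-\beta_\omega u(x)$ is $h$-periodic and has finitely many poles modulo $\Gamma$, so it is entire. Thus the principal parts of $u$ have the same multipliers as $G$.

Therefore there is a function $u_0$, zero or similar to $G$, with the same principal parts as $u$. The only possible obstruction is in the elliptic case with $G\sim e^{kx}$, where the sum $R$ of the residues of $e^{-kx}u$ over a period cell must vanish. But the sum of the residues of the elliptic function $e^{-kx}G$ is $(e^{kh}-1)R$, and $e^{kh}\neq1$. So $R=0$.

The remainder $G(x)-u_0(x+h)+u_0(x)$ is entire, and it is zero or similar to $G$. It is thus a finite sum of terms $c\,x^je^{kx}$ with $e^{kx}\sim G$, where $j>0$ occurs only in the rational case. In each term $e^{kh}\neq1$, so the remainder equals $u_1(x+h)-u_1(x)$ with $u_1$ of the same form. Take $p=u_0+u_1-u$. ∎

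### 2.3 Casorati determinants

Following [8, 10], define

$$
[f_1,\dots,f_k]_\tau=\tau\,\tau^{[k-1]}\operatorname{Cas}(f_1/\tau,\dots,f_k/\tau).
$$

For $k=0,1,2$ this is $\tau\tau^{[-1]}$, $\tau f_1$ and $W(f_1,f_2)$. For $k\ge2$ it equals $\operatorname{Cas}(f_1,\dots,f_k)/\prod_{j=1}^{k-2}\tau^{[j]}$.

We treat the types D and C together. With $\kappa(x)=e^{\pi ix/\eta}$, put

$$
\langle f_1,\dots,f_k\rangle_\tau=
\begin{cases}
[f_1,\dots,f_k]_\tau&\text{(type D)},\\[2pt]
\kappa^{-1}\,[\tau,\kappa\tau,f_1,\dots,f_k]_\tau&\text{(type C)}.
\end{cases}
$$

In type C we have $\langle\ \rangle_\tau=-2\tau\tau^{[1]}$ and $\langle f\rangle_\tau=-2W_{2\eta}(\tau,f)$. Both brackets are alternating and multilinear over $\eta$-periodic functions. The bracket of type C does not change when $p\tau$, with $p$ a $2\eta$-periodic function, is added to an argument. Indeed, $p=p_0+\kappa p_1$ with $\eta$-periodic $p_0,p_1$.

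**Lemma 2.2.** *For both types the following statements hold.*

*(i) For any list of functions $F$,*

$$
W\big(\langle F,f\rangle_\tau,\langle F,g\rangle_\tau\big)=\langle F\rangle_\tau^{[1]}\,\langle F,f,g\rangle_\tau .
$$

*(ii) If $W(\tau,\tilde f_a)\doteq W(\tilde\tau,f_a)$ for all $a$, then*

$$
\langle\tilde\tau,f_1,\dots,f_k\rangle_\tau\doteq\langle\tau,\tilde f_1,\dots,\tilde f_k\rangle_{\tilde\tau}.
$$

*(iii) If $\tau$ is $\eta$-simple and $f_1,\dots,f_k$ are admissible, then $\langle f_1,\dots,f_k\rangle_\tau$ is entire.*

*Proof.* We begin with type D. Statement (i) is the Desnanot–Jacobi identity for the functions $f/\tau$, multiplied by shifts of $\tau$.

For (ii) with $k\geq 1$, use the reduction formula

$$
\operatorname{Cas}(g,f_1,\dots,f_k)=\frac{\operatorname{Cas}\big(W(g,f_1),\dots,W(g,f_k)\big)}{\prod_{j=1}^{k-1}g^{[j]}} .
$$

It shows that both sides of (ii) equal $\operatorname{Cas}\big(W(\tilde\tau,f_1),\dots,W(\tilde\tau,f_k)\big)/\prod_{j=1}^{k-1}(\tau\tilde\tau)^{[j]}$ up to constants. For $k=0$ both sides are $\tau\tilde\tau$.

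For (iii), only $k\ge3$ needs proof. Fix $x$, and let $J$ be the set of $j\in\{1,\dots,k-2\}$ with $\tau(x+j\eta)=0$. The denominator $\prod_{j=1}^{k-2}\tau^{[j]}$ has a zero of order $|J|$ at $x$. For each $j\in J$, admissibility gives a linear relation between the rows of the Casorati matrix with shifts $j-1$, $j$, $j+1$. The coefficient of the last of these rows is $\tau(x+(j-1)\eta)\ne0$, so the relations are independent. The matrix therefore has corank at least $|J|$ at $x$, and its determinant vanishes to order at least $|J|$.

Type C reduces to type D. The factors $\kappa$ cancel in (i). For (ii), the two extra arguments satisfy the hypothesis, since $W(\tau,\tilde\tau)=-W(\tilde\tau,\tau)$ and $W(\tau,\kappa\tilde\tau)=W(\tilde\tau,\kappa\tau)$. For (iii), the functions $\tau$ and $\kappa\tau$ are admissible for every $v$: they vanish at the zeros of $\tau$, and $\nabla$ annihilates them. ∎

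## 3. From trajectories to Bethe equations

### 3.1 The Bethe equations

Let $r\geq2$. Take the simple roots $\alpha_i=e_i-e_{i+1}$ for $i<r$, and $\alpha_r=e_{r-1}+e_r$ in type D or $\alpha_r=2e_r$ in type C. The Bethe equations for a chain in the vector representation are

$$
\prod_{j=1}^r\frac{\mathsf Q_j\big(y+\frac\eta2(\alpha_i,\alpha_j)\big)}{\mathsf Q_j\big(y-\frac\eta2(\alpha_i,\alpha_j)\big)}
=-\frac{\mathsf Q_0\big(y+\frac\eta2(\alpha_i,e_1)\big)}{\mathsf Q_0\big(y-\frac\eta2(\alpha_i,e_1)\big)}
\quad\text{at the zeros $y$ of }\mathsf Q_i,\quad 1\le i\le r. \tag{3.1}
$$

Here the $\mathsf Q_i$ are $\sigma$-polynomials whose exponential factors carry the twist. The zeros of the *source* $\mathsf Q_0$ are the inhomogeneities of the chain. In the rational and trigonometric cases these equations come from the nested Bethe ansatz for the $so(2r)$ and $sp(2r)$ chains [14, 15, 16]. Their elliptic version is used in the analytic Bethe ansatz for face models; see [17] for type D.

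We number the functions from the other end of the Dynkin diagram. Let $d=0$ in type D and $d=2$ in type C, and put

$$
\mathsf Q_{r-k}(y)=P_k\big(y-\tfrac12(k-1+d)\eta\big),\qquad \mathsf Q_r=\tau_0 .
$$

In type C this applies for $1\le k\le r$, and we set $P_0=\tau_0\tau_0^{[1]}$. In type D it applies for $2\le k\le r$, and we set $\mathsf Q_{r-1}=\tau_1$ and $P_1=\tau_0\tau_1$. Let $k_0=2$ in type D and $k_0=1$ in type C.

After clearing denominators, (3.1) consists of the equations

$$
P_{k-1}P_k^{[1]}P_{k+1}^{[-1]}+P_{k-1}^{[1]}P_k^{[-1]}P_{k+1}=0\quad\text{at the zeros of }P_k,\qquad k_0\le k\le r-1, \tag{3.2}
$$

together with

$$
\tau^{[-1]}P_2+\tau^{[1]}P_2^{[-1]}=0\quad\text{at the zeros of }\tau,\ \text{ for }\tau=\tau_0\text{ and }\tau=\tau_1\qquad\text{(type D)}, \tag{3.3}
$$

$$
\tau_0^{[-2]}P_1+\tau_0^{[2]}P_1^{[-2]}=0\quad\text{at the zeros of }\tau_0\qquad\text{(type C)}. \tag{3.4}
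$$

We take (3.2)–(3.4) as the definition of a solution. In the elliptic case we require $\deg\tau_0=N$ and $\deg P_k=2N$.

A solution is *regular* if $\tau_0$ and $P_{k_0},\dots,P_{r-1}$ are $\eta$-simple and, in addition:

- in type D, $\tau_1$ is $\eta$-simple and has no common zeros with $\tau_0$;
- in type C, $\tau_0$ is $2\eta$-simple and $P_1$ has no common zeros with $P_0$.

A solution is *non-resonant* if the sequence of $\sigma$-quotients

$$
t_0=\tau_0,\qquad t_k=(P_k/\tau_0)^{[1-k-d]}\quad(1\le k\le r) \tag{3.5}
$$

is non-resonant.

### 3.2 The recursion and the main theorem

Given $\tau_0,\dots,\tau_r$, define $Q_{m,n}$ for $0\le m\le n\le r$ by the Hirota equation

$$
Q_{m+1,n-1}^{[1]}\,Q_{m,n}=W(Q_{m,n-1},Q_{m+1,n}),\qquad n-m\ge2, \tag{3.6}
$$

with the initial values

$$
\begin{aligned}
&Q_{n,n}=\tau_n\tau_n^{[-1]},&&Q_{n,n+1}=\tau_n\tau_{n+1}&&\text{(type D)},\\
&Q_{n,n}=\tau_n\tau_n^{[1]},&&Q_{n,n+1}=W_{2\eta}(\tau_n,\tau_{n+1})&&\text{(type C)}.
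\end{aligned}\tag{3.7}
$$

In type D this gives $Q_{n,n+2}=W(\tau_n,\tau_{n+2})$.

**Lemma 3.1.** *For a non-resonant sequence of $\sigma$-polynomials, of equal degree in the elliptic case, all $Q_{m,n}$ are nonzero and*

$$
Q_{m,n}\sim\tau_m\,\tau_n^{[n-m-1+d]}. \tag{3.8}
$$

*Such a sequence is determined, up to constant factors, by $\tau_0$ and $Q_{0,1},\dots,Q_{0,r}$.*

*Proof.* Formula (3.8) holds for $n-m\le1$; in type C we use that $\chi_{n+1}$ is not $2\eta$-periodic. Let $n-m\ge2$. By induction, $Q_{m+1,n}/Q_{m,n-1}\sim\chi_{m+1}\chi_n$, so this ratio is not $\eta$-periodic. The right hand side of (3.6) is then nonzero and similar to $Q_{m,n-1}Q_{m+1,n}^{[1]}$. This gives (3.8).

By (3.8), the given data fix every $\tau_n$ up to similarity. Suppose that $\tau_m$ and the row $Q_{m,\bullet}$ are known. In type D, (3.7) gives $\tau_{m+1}$. In type C, two different candidates for $\tau_{m+1}$ would differ by $\tau_m$ times a $2\eta$-periodic function similar to $\chi_{m+1}$, which is impossible. In the same way (3.6) determines $Q_{m+1,n}$ for $n=m+2,\dots,r$ in turn. Two candidates would differ by $Q_{m,n-1}$ times an $\eta$-periodic function similar to $\chi_{m+1}\chi_n$. ∎

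**Theorem 3.2.** *Let $r\ge2$ and fix the type, D or C.*

*(a) For a regular non-resonant trajectory $\tau_0,\dots,\tau_r$, all $Q_{m,n}$ are $\sigma$-polynomials. The functions $\tau_0$ and $P_k=Q_{0,k}$, together with $\tau_1$ in type D, solve the Bethe equations with source $P_r$.*

*(b) For every regular non-resonant solution of the Bethe equations there is a non-resonant trajectory that starts at $\tau_0$ and has $Q_{0,k}\doteq P_k$ for all $k$. It is unique up to constant factors.*

*(c) For the trajectory in (b), the functions $Q_{0,k}$ of the other type are also $\sigma$-polynomials, and they solve the Bethe equations of the other type.*

The inhomogeneities of the chain enter only through one boundary condition on the trajectory: they are the zeros of $Q_{0,r}$, up to the shift in Section 3.1. The types D and C differ only in this condition. The known eigenvalue formulas for the transfer matrix, such as the one in [8, Section 2.2], are rational in the $\mathsf Q_i$. Through (3.6) they become rational expressions in shifts of the $\tau_n$.

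In the rational case (3.8) gives

$$
P_k\doteq(\mu_1\cdots\mu_k)^{x/\eta}\times(\text{polynomial of degree }N_0+N_k).
$$

So the chain has $N_0+N_r$ sites and twist $\mu_a^{\pm1}$. The weight $\deg\mathsf Q_0\cdot e_1-\sum_{i\geq1}\deg\mathsf Q_i\cdot\alpha_i$ of the Bethe state has components $N_a-N_{a-1}$. A constant number of particles therefore means zero weight.

### 3.3 Proof of part (a)

A *frame* of a sequence $\tau_0,\dots,\tau_r$ is a family of entire functions $f_{n,a}$, with $0\le n\le r$ and $1\le a\le r$, such that

$$
f_{a-1,a}=\tau_a,\qquad f_{a,a}=\tau_{a-1},\qquad W(\tau_{n-1},f_{n,a})\doteq W(\tau_n,f_{n-1,a})\quad(1\le n\le r,\ n\ne a). \tag{3.9}
$$

By Lemma 2.2(ii), the bracket $\langle f_{l,m+1},\dots,f_{l,n}\rangle_{\tau_l}$ is the same for all $l$ with $m\le l\le n$, up to a constant factor. Up to such factors, these brackets have the initial values (3.7). They also satisfy (3.6), by Lemma 2.2(i) with $l=m+1$. Hence, for a non-resonant sequence with a frame,

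$$
Q_{m,n}\doteq\langle f_{l,m+1},\dots,f_{l,n}\rangle_{\tau_l},\qquad m\le l\le n. \tag{3.10}
$$

We claim that a regular trajectory has a frame in which each $f_{n,a}$ is admissible for $\tau_n$. Here $v$ is defined by requiring the neighbours of $\tau_n$ in the sequence to be admissible, which is consistent by (2.1).

Let $f$ be admissible for $\tau_n$, and let $n'=n\pm1$. Since $\tau_{n'}$ is admissible too, (2.2) and Lemma 2.1(a) give an entire $\tilde f$ with

$$
W(\tau_n,\tilde f)=W(\tau_{n'},f).
$$

Now apply the first half of Lemma 2.1(a) with $A=\tau_{n'}$. By (2.2) it gives $\tau_n\nabla\tilde f-\tilde f\,\nabla\tau_n=0$ at the zeros of $\tau_{n'}$, with $\nabla$ taken for $\tau_{n'}$. Since $\tau_n$ does not vanish there, $\tilde f$ is admissible for $\tau_{n'}$. In this way we carry $f_{a-1,a}=\tau_a$ down to $n=0$ and $f_{a,a}=\tau_{a-1}$ up to $n=r$. This proves the claim.

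By (3.10) and Lemma 2.2(iii), all $Q_{m,n}$ are entire. By Lemma 3.1 they are $\sigma$-polynomials.

For $1\le k\le r-1$, the function $\tilde P_k=\langle f_{0,1},\dots,f_{0,k-1},f_{0,k+1}\rangle_{\tau_0}$ is also entire. Lemma 2.2(i) gives

$$
W(P_k,\tilde P_k)\doteq P_{k-1}^{[1]}P_{k+1},
$$

and condition (2.3) for this equation is (3.2). In type D we have $P_2=W(\tau_0,\tau_2)\doteq W(\tau_1,f_{0,2})$, and (2.3) gives both equations (3.3). In type C we have $P_1=W_{2\eta}(\tau_0,\tau_1)$, and (2.3) gives (3.4). This proves (a). ∎

To obtain the Bethe equations we used only non-resonance and a frame whose functions $f_{0,a}$ are admissible for the $\eta$-simple function $\tau_0$. This observation will give part (c).

### 3.4 Trajectories that satisfy all the hypotheses

The regularity assumptions on the trajectory and on the two Bethe solutions can hold simultaneously. Consider the elliptic case with $\mu_n=\mu$ and $\mu^4\ne1$. Divide (1.2) by $\eta^2$ and let $\eta\to0$. With $\zeta=\sigma'/\sigma$, the limit is the discrete Calogero–Moser system [18]

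$$
2\sum_{j\ne i}\zeta(x_i^n-x_j^n)=\sum_j\big(\zeta(x_i^n-x_j^{n+1})+\zeta(x_i^n-x_j^{n-1})\big).
$$

Put $x_i^{n+1}-x_i^n=\varepsilon w_i^n$ and multiply by $\varepsilon$. At $\varepsilon=0$ the equations become $1/w_i^n=1/w_i^{n-1}$.

Take distinct $x_i^0$, and nonzero $w_i^0$ with nonzero sum. The implicit function theorem, applied first for small $\varepsilon$ and then for small $\eta$, gives a regular non-resonant trajectory in which all the points $x_i^n$ are distinct. By (3.6), for $m<n$ the zeros of $Q_{m,n}$ tend to those of $s_ms_n$ as $\eta\to0$. In type C, at a zero $x$ of $\tau_0$, we have $P_1(x)\neq0$ and

$$
P_1(x-\eta)=-\eta\,\mu^{x/\eta}\big((\mu+\mu^{-1})s_0'(x)s_1(x)+O(\eta)\big)\ne0 .
$$

Thus both Bethe solutions are regular for small $\eta$. The same is true for all nearby initial data $x_i^0,x_i^1$.

## 4. From Bethe equations to trajectories

We now prove parts (b) and (c). Uniqueness follows from Lemma 3.1. For existence, we first construct a sequence of entire functions with a frame. We then adjust periodic constants of summation so that its members become $\sigma$-polynomials. The frame itself need not consist of $\sigma$-polynomials, and this freedom is what allows equal twists.

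Fix a regular non-resonant solution and write $\tau=\tau_0$.

### 4.1 The admissible functions

We construct admissible functions $f_1,\dots,f_r$ with

$$
\langle f_1,\dots,f_k\rangle_\tau\doteq P_k,\qquad 1\le k\le r. \tag{4.1}
$$

In type D, put $f_1=\tau_1$. In type C, let $f_1$ be an entire solution of $W_{2\eta}(\tau,f_1)=P_1$, which exists by (3.4) and Lemma 2.1(a). In both cases $f_1$ does not vanish at the zeros of $\tau$. In type C this follows from $P_1(x)=-\tau(x+2\eta)f_1(x)$ at these zeros. We define $v=\nabla f_1/f_1$ there.

Let $a\ge2$, and suppose $f_1,\dots,f_{a-1}$ have been found. Put $R_{a-1}=P_a$. We find entire functions $R_{a-2},\dots,R_{k_0-1}$ successively from

$$
W(P_k,R_{k-1})=P_{k-1}^{[1]}R_k,\qquad k=a-1,\dots,k_0. \tag{4.2}
$$

By Lemma 2.1(a), the $k$th equation is solvable if (3.2) holds with $R_k$ in place of $P_{k+1}$. For $k=a-1$ this is (3.2) itself.

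For smaller $k$, let $x$ be a zero of $P_k$. The preceding equation gives $W(P_{k+1},R_k)(x-\eta)=0$. The vector $\big(P_{k+1}(x-\eta),P_{k+1}(x)\big)$ is nonzero, because $P_{k+1}$ is $\eta$-simple. So $\big(R_k(x-\eta),R_k(x)\big)$ is a multiple of it. Since (3.2) is linear in this vector, the replacement is allowed.

*Type D.* The same argument, at the zeros of $P_1=\tau_0\tau_1$, shows that (3.3) holds with $R_1$ in place of $P_2$. The equation at the zeros of $\tau_1$ gives an entire $f_a$ with $W(f_1,f_a)=R_1$. By (2.2), the equation at the zeros of $\tau_0$ says that $f_a$ is admissible.

*Type C.* Let $x$ be a zero of $\tau$. By (4.2) with $k=1$, the function $W(P_1,R_0)$ vanishes at $x-\eta$ and at $x-2\eta$. By regularity, $P_1(x-\eta)\ne0$. Hence there is a number $\lambda$ with

$$
R_0(x-j\eta)=\lambda P_1(x-j\eta),\qquad j=0,1,2 .
$$

So $R_0$ satisfies (3.4), and there is an entire $f_a$ with $W_{2\eta}(\tau,f_a)=R_0$. The relation with $j=0$ reads $f_a(x)=\lambda f_1(x)$, and the one with $j=1$ reads $\nabla f_a(x)=\lambda\nabla f_1(x)$. Thus $f_a$ is admissible.

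In both types, $\langle f_1,\dots,f_k,f_a\rangle_\tau\doteq R_k$ for $k=k_0-1$. Comparing (4.2) with Lemma 2.2(i), we obtain this successively for all $k\le a-1$. The case $k=a-1$ is (4.1) with $k=a$.

### 4.2 The Pfaffians

By (2.2) and Lemma 2.1(a), there are entire functions $f_{ab}=-f_{ba}$ with

$$
W(\tau,f_{ab})=W(f_a,f_b). \tag{4.3}
$$

Put $\psi_a=f_a/\tau$ and $\omega_{ab}=f_{ab}/\tau$. Border the skew-symmetric matrix $\omega$ by an index $*$, with $\omega_{a*}=\psi_a$. For $I\subset\{1,\dots,r\}$ define

$$
\tau_I=\tau\operatorname{Pf}(\omega|_I)\quad(|I|\text{ even}),\qquad
\tau_I=\tau\operatorname{Pf}(\omega|_{I\cup\{*\}})\quad(|I|\text{ odd}). \tag{4.4}
$$

As shown in Appendix A, these functions satisfy

$$
W(\tau_I,\tau_{I\cup\{a,b\}})=\pm W(\tau_{I\cup\{a\}},\tau_{I\cup\{b\}}),\qquad a,b\notin I. \tag{4.5}
$$

This is the discrete BKP equation of Miwa [19], with $x$ as the third lattice direction. It is also the spinor QQ-relation of [8, 10].

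All $\tau_I$ are entire. To see this, let $x$ be a zero of $\tau$. Put $\xi_a=\operatorname{res}_x\psi_a$ and $\beta_a=\psi_a(x+\eta)$, and also $\xi_*=0$, $\beta_*=-1$. By (4.3), the bordered matrix has a simple pole at $x$ with residue $\beta_a\xi_b-\xi_a\beta_b$. This residue has rank at most two. So each Pfaffian has at most a simple pole at $x$, and the factor $\tau$ cancels it.

Write $[n]=\{1,\dots,n\}$ and put

$$
\tau_n=\tau_{[n]},\qquad
f_{n,a}=\tau_{[n]\cup\{a\}}\ \ (a>n),\qquad
f_{n,a}=\tau_{[n]\setminus\{a\}}\ \ (a\le n).
$$

By (4.5) this is a frame, and $f_{0,a}=f_a$.

The data $f_a$, $f_{ab}$ admit two kinds of changes that preserve admissibility, (4.1) and (4.3). Their effect on $\tau_I$ follows by expanding the Pfaffian along the row $b$.

- **First move.** For $a<b$ and an entire $\eta$-periodic $p$, replace $\omega_{ab}$ by $\omega_{ab}+p$. Then $\tau_I$ changes only if $a,b\in I$, and it changes by $\pm p\,\tau_{I\setminus\{a,b\}}$.
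- **Second move (type C only).** Fix $b$ and an entire $2\eta$-periodic $p$. Replace $\psi_b$ by $\psi_b+p$, and $\omega_{ab}$ by $\omega_{ab}-p^{[1]}\psi_a$ for all $a\ne b$. Then $\tau_I$ changes only if $b\in I$. It changes by $\pm p\,\tau_{I\setminus\{b\}}$ for odd $|I|$, and by $\pm p^{[1]}\tau_{I\setminus\{b\}}$ for even $|I|$.

### 4.3 Choice of the periodic constants

In this subsection $Q_{m,n}$ denotes $\langle f_{m,m+1},\dots,f_{m,n}\rangle_{\tau_m}$, which is defined when $\tau_m\not\equiv0$. We put $\chi_a=t_a/t_{a-1}$, with $t_a$ from (3.5). We show by induction on $a$ that the moves can be used to achieve

$$
\tau_m\sim t_m,\qquad Q_{m,n}\sim t_m\,t_n^{[n-m-1+d]}\qquad\text{for }m\le a,\ m\le n\le r. \tag{4.6}
$$

For $a=0$ this follows from (4.1) and (3.5). Assume it for $a-1$.

We first treat $\tau_a$. In type D, $\tau_a=Q_{a-1,a}/\tau_{a-1}\sim t_a$ already. In type C, the function $u=\tau_a/\tau_{a-1}$ satisfies

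$$
u^{[2]}-u\doteq\frac{Q_{a-1,a}}{\tau_{a-1}\tau_{a-1}^{[2]}}\sim\chi_a .
$$

By Lemma 2.1(b) with $h=2\eta$, a second move with $b=a$ makes $\tau_a\sim t_a$. For $m<a$ this move leaves $\tau_m$ unchanged. Among the $f_{m,c}$ with $c>m$ it changes only $f_{m,a}$, by $\tau_m$ times a $2\eta$-periodic function. So the rows $Q_{m,\bullet}$ with $m<a$ are unchanged. Now (4.6) holds for $Q_{a,a}$.

Next take $b=a+1,\dots,r$ in turn. Lemma 2.2(i),(ii) give

$$
W(Q_{a-1,b-1},Q_{a,b})\doteq Q_{a,b-1}^{[1]}\,Q_{a-1,b}.
$$

All the functions here except $Q_{a,b}$ already satisfy (4.6). Therefore $u=Q_{a,b}/Q_{a-1,b-1}$ satisfies $u^{[1]}-u\sim\chi_a\chi_b$. It has finitely many poles modulo $\Gamma$, because the poles of $Q_{a,b}$ lie among the zeros of finitely many shifts of $\tau_a$. By Lemma 2.1(b), $u+p\sim\chi_a\chi_b$ for some entire $\eta$-periodic $p$.

The first move for the pair $(a,b)$ adds a periodic multiple of $f_{a,a}$ to $f_{a,b}$. By Lemma 2.2(ii),

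$$
\langle f_{a,a+1},\dots,f_{a,b-1},f_{a,a}\rangle_{\tau_a}\doteq Q_{a-1,b-1}.
$$

So a suitable first move replaces $u$ by $u+p$, and then $Q_{a,b}$ satisfies (4.6). The move does not affect $\tau_0,\dots,\tau_a$, the rows $Q_{m,\bullet}$ with $m<a$, or the $Q_{a,n}$ with $n<b$. None of these involves a set $I$ containing both $a$ and $b$. This completes the induction.

The functions $\tau_n$ are now entire and similar to $t_n$. So they form a non-resonant sequence of $\sigma$-polynomials. By (3.9),

$$
W(\tau_{n-1},\tau_{n+1})\doteq W(\tau_n,f_{n-1,n+1}),
$$

and Lemma 2.1(a) gives the equations of motion (2.1). By (3.10) and (4.1), the recursion (3.6) returns $Q_{0,k}\doteq P_k$. This proves (b).

The definition of a frame does not depend on the type, and our $f_{0,a}$ are admissible for the $\eta$-simple function $\tau_0$. By the last paragraph of Section 3.3, part (c) follows. ∎

**Corollary 4.1.** *Every regular non-resonant solution of the Bethe equations of type $D_r$ determines a solution of type $C_r$ with the same $\tau_0$, and conversely. The source is transformed along with the solution. The two maps are mutually inverse on the solutions whose images are regular.*

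*Proof.* The maps are given by Theorem 3.2(b),(c). They are mutually inverse by the uniqueness in (b). ∎

## 5. The Lax representation

In this section $\sigma$ is the Weierstrass function and the number of particles is $N$. Put

$$
\Phi(x)=\frac{\sigma(x+z)}{\sigma(x)\sigma(z)},
$$

where $z$ is the spectral parameter. Let $a_1,\dots,a_{2N}$ be the points $x_j^n$ and $x_j^{n+1}$. Define

$$
L^{(n)}_{ij}=\gamma_i\,\Phi(a_i-a_j-\eta),\qquad
\gamma_i=
\begin{cases}
-\dfrac{\tau_n(a_i+\eta)\,\tau_{n+1}(a_i-\eta)}{\tau_n'(a_i)\,\tau_{n+1}(a_i)}&\text{if }\tau_n(a_i)=0,\\[10pt]
-\dfrac{\tau_{n+1}(a_i+\eta)\,\tau_n(a_i-\eta)}{\tau_{n+1}'(a_i)\,\tau_n(a_i)}&\text{if }\tau_{n+1}(a_i)=0.
\end{cases}\tag{5.1}
$$

This has the form of the RS Lax matrix for $2N$ particles. Let $\tilde a_1,\dots,\tilde a_{2N}$ be the points $x_j^{n+1}$ and $x_j^{n+2}$, and let $b_1,\dots,b_{2N}$ be the zeros of $B=W(\tau_n,\tau_{n+2})$ modulo $\Gamma$. Put

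$$
C_{ij}=\Phi(b_i-a_j),\qquad \tilde C_{ij}=\Phi(b_i-\tilde a_j),\qquad M^{(n)}=\tilde C^{-1}C .
$$

**Theorem 5.1.** *On a trajectory for which $\tau_n\tau_{n+1}\tau_{n+2}B$ is $\eta$-simple,*

$$
L^{(n+1)}M^{(n)}=M^{(n)}L^{(n)}. \tag{5.2}
$$

*In particular, $\det\big(k-L^{(n)}(z)\big)$ is preserved by the step $n\to n+1$, for arbitrary parameters $\mu_n$.*

*Proof.* We use the pole expansion method of [20]. The matrices $C$ and $\tilde C$ are invertible for generic $z$, by Frobenius' formula for the elliptic Cauchy determinant.

For each of $\tau=\tau_n,\tau_{n+1},\tau_{n+2}$ we have

$$
\frac{B(x)}{B(x-\eta)}=-\frac{\tau(x+\eta)}{\tau(x-\eta)}\quad\text{at the zeros of }\tau. \tag{5.3}
$$

For $\tau_n$ and $\tau_{n+2}$ this is (2.3). For $\tau_{n+1}$ it is the equation of motion.

Put $A=\tau_n\tau_{n+1}$ and consider the elliptic function $u=AB^{[1]}/(A^{[1]}B)$. It has simple poles at the points $a_i-\eta$ and $b_i$. By (5.3), its residue at $a_i-\eta$ is $\gamma_i$. Its residue at $b_i$ is

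$$
\rho_i=\frac{A(b_i)\,B(b_i+\eta)}{A(b_i+\eta)\,B'(b_i)} .
$$

For any vector $c$ we have

$$
u(x)\sum_jc_j\Phi(x-a_j)=\sum_i\big(L^{(n)}c\big)_i\,\Phi(x+\eta-a_i)+\sum_i\rho_i\,(Cc)_i\,\Phi(x-b_i).
$$

Indeed, the two sides have the same poles and residues. Their difference is an entire function with the Bloch multipliers of $\Phi$, so it vanishes.

Now set $x=b_k-\eta$, where $u$ is zero. We obtain

$$
CL^{(n)}=KC,\qquad K_{ki}=-\Phi(b_k-b_i-\eta)\,\rho_i .
$$

Repeat the argument with $A=\tau_{n+1}\tau_{n+2}$. The residues $\rho_i$ stay the same, because $B(b_i)=0$ means

$$
\frac{\tau_n(b_i)}{\tau_n(b_i+\eta)}=\frac{\tau_{n+2}(b_i)}{\tau_{n+2}(b_i+\eta)} .
$$

Hence $\tilde CL^{(n+1)}=K\tilde C$ with the same $K$, and (5.2) follows. ∎

For example, apply the residue theorem to $\tau_{n+1}^{[1]}\tau_n^{[-1]}/(\tau_n\tau_{n+1})$. It gives

$$
\operatorname{tr}L^{(n)}=\Phi(-\eta)\sum_i\frac{v(x_i^n)}{\tau_n'(x_i^n)} .
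$$

The sum is the total velocity, which is the first integral of motion of [4].

## 6. Concluding remarks

We have identified the discrete deformed RS equations on $r$ time steps with the Bethe equations of types $D_r$ and $C_r$, and we have found a Lax pair for them.

The two types are the two halves of one solution of the Hirota equation. Keep the functions $Q_{m,n}$ of type D for $m\le n$, and define $Q_{n,m}=(Q^{\rm C}_{m,n})^{[m-n-1]}$ from those of type C. By (3.7) the two definitions agree on the diagonal, and (3.6) then holds on the whole square $0\le m,n\le r$. The first row gives the $so(2r)$ chain and the first column gives the $sp(2r)$ chain. Equations (3.2) are the undeformed equations (1.1) for $2N$ particles. On the diagonal $Q_{n,n}=\tau_n\tau_n^{[-1]}$, so these particles form pairs at distance $\eta$. This is the discrete counterpart of the pairs in [3].

Theorem 3.2 is a statement about the Bethe equations themselves. We have not studied which of their solutions give nonzero Bethe vectors, or whether these vectors span the space of states. We have also not treated the $so(2r+1)$ chain. It would be interesting to find the many-body system that plays the role of (1.2) for it.

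## Appendix A: The Pfaffian solution

Pfaffian solutions of the discrete BKP equation are well known [21, 22, 10]. We check (4.5) in our conventions.

Equation (4.3) reads

$$
\omega_{ab}^{[1]}=\omega_{ab}+\psi_a\psi_b^{[1]}-\psi_a^{[1]}\psi_b .
$$

Add one more index $\circ$, with $\omega_{a\circ}=\psi_a^{[1]}$ and $\omega_{\circ*}=1$. Write $(i_1\dots i_{2k})$ for the Pfaffian on the listed indices, and put $\pi_I=\tau_I/\tau$. Then

$$
\pi_I=(I),\quad \pi_I^{[1]}=(I\circ *)\quad(|I|\text{ even}),\qquad
\pi_I=(I\,*),\quad \pi_I^{[1]}=(I\,\circ)\quad(|I|\text{ odd}). \tag{A1}
$$

For even $|I|$ this follows by taking the Schur complement of the block $\{\circ,*\}$, since $(a\,b\circ*)=\omega_{ab}^{[1]}$. For odd $|I|$ it follows by adding multiples of the bordering row and column to the other rows and columns.

The standard Pfaffian identities [23] are

$$
(I)(Iabce)=(Iab)(Ice)-(Iac)(Ibe)+(Iae)(Ibc)\qquad(|I|\text{ even}),
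$$

$$
(Ia)(Ibce)-(Ib)(Iace)+(Ic)(Iabe)-(Ie)(Iabc)=0\qquad(|I|\text{ odd}).
$$

Put $c=\circ$ and $e=*$ and use (A1). Both identities become $W(\pi_I,\pi_{Iab})=W(\pi_{Ia},\pi_{Ib})$. Multiplying by $\tau\tau^{[1]}$ and reordering the indices gives (4.5).
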